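\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NN}{\mathbb{Z}_{\ge 0}}
\newcommand{\Pos}{\mathbb{Z}_{\ge 1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\States}{\mathbb{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\sTop}{s_{\mathrm{top}}}
\newcommand{\rTop}{r_{\mathrm{top}}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\HW}{\mathtt{HW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[2]{\langle #1,#2\rangle}
\newcommand{\Val}{\textnormal{\textsc{Value}}}

\title{A Short Proof of the Tight Lower Bounds for\\
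Counting Generalized Dominating Sets in\\
Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set $S$ is a $(\sigma,\rho)$-set if the number of neighbors in $S$ belongs to $\sigma$ for the vertices inside $S$ and to $\rho$ for those outside.
For all non-trivial finite or cofinite $\sigma$ and $\rho$, Focke, Marx, Mc~Inerney, Neuen, Sankar, Schepper, and Wellnitz found a constant $c_{\sigma,\rho}$ such that these sets can be counted in time $c_{\sigma,\rho}^{\tw}\cdot|G|^{O(1)}$, while any smaller base, even for pathwidth, would count the satisfying assignments of CNF formulas exponentially faster than brute force.

We give a short, self-contained proof of their lower bound, and of its decision version for finite sets.
A single edge-switching construction takes the place of all their providers and managers.
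A rank computation handles cofinite sets, and three short polynomial identities allow us to simulate arbitrary relations.
\end{abstract}

\section{Introduction}

Dynamic programming solves many graph problems in time $c^{\tw}\cdot|G|^{O(1)}$ when a tree decomposition of width $\tw$ is given.
Lokshtanov, Marx, and Saurabh~\cite{LMS} showed how to argue that the base $c$ is optimal, namely by turning any improvement into a faster algorithm for satisfiability.
We revisit one of the broadest results of this kind, which settles an infinite family of domination problems.

The family goes back to Telle~\cite{Telle}.
Let $\sigma,\rho\subseteq\NN$ be non-empty, and let each be finite or cofinite.
A \emph{$(\sigma,\rho)$-set} of a graph $G$ is a set $S\subseteq V(G)$ with $|N(v)\cap S|\in\sigma$ for $v\in S$ and $|N(v)\cap S|\in\rho$ for $v\notin S$.
Independent sets, dominating sets, and perfect codes are examples.
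The pair is \emph{non-trivial} if $\rho\ne\{0\}$ and $(\sigma,\rho)\neq(\NN,\NN)$.
Put $\sTop=\max\sigma$ if $\sigma$ is finite.
Otherwise, let $\sTop$ be the least $k\ge0$ such that $\sigma$ contains all integers from $k$ on.
Define $\rTop$ from $\rho$ in the same way.

Van Rooij~\cite{Rooij} counted $(\sigma,\rho)$-sets with base $\sTop+\rTop+2$.
Focke et al.~\cite{PartI} lowered this to the following constant.

\begin{definition}\label{def:c}
Let $\mm$ be the greatest common divisor of all differences $k-k'$ with $k,k'\in\sigma$ or $k,k'\in\rho$, where $\mm=0$ if both sets are singletons. Set
\[
c_{\sigma,\rho}=
\begin{cases}
\sTop+\rTop+2 & \text{if }\mm=1,\\
\sTop+2 & \text{if $\mm=2$ and $\sTop=\rTop$ is even},\\
\max\{\sTop,\rTop\}+1 & \text{otherwise.}
\end{cases}
\]
\end{definition}

A pair is ``$d$-structured'' in the language of~\cite{PartI,PartII} exactly when $d$ divides $\mm$, so this agrees with the definition given there.
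In a second paper~\cite{PartII}, the same authors showed that $c_{\sigma,\rho}$ is optimal.
Our contribution is a much shorter proof of their two theorems.

\begin{theorem}[{\cite[Theorem 1.4]{PartII}}]\label{thm:count}
Let $(\sigma,\rho)$ be non-trivial and $\eps>0$.
Suppose that the $(\sigma,\rho)$-sets of a graph $G$, given with a path decomposition of width $\pw$, can be counted in time $(c_{\sigma,\rho}-\eps)^{\pw}\cdot|G|^{O(1)}$.
Then, for some $\delta>0$, the satisfying assignments of every CNF formula $\varphi$ with $n$ variables can be counted in time $(2-\delta)^n\cdot|\varphi|^{O(1)}$.
In particular, the Counting Strong Exponential Time Hypothesis (\#SETH) fails.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{PartII}}]\label{thm:dec}
Let $\sigma,\rho$ be finite with $0\notin\rho$, and let $\eps>0$.
Suppose that the existence of a $(\sigma,\rho)$-set can be decided in time $(c_{\sigma,\rho}-\eps)^{\pw}\cdot|G|^{O(1)}$, given a path decomposition of width $\pw$.
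Then, for some $\delta>0$, CNF satisfiability can be decided in time $(2-\delta)^n\cdot|\varphi|^{O(1)}$.
In particular, SETH fails.
\end{theorem}

We spell out that the clause width is unrestricted, as it is in the reduction of~\cite{PartII}.
The reason is that recent subexponential algorithms are reported to refute the fixed-width hypotheses, while the hypothesis for unbounded width~\cite{CNF} remains open; see~\cite{MIT}.
Our proof is a direct reduction and makes no use of those algorithms.

The closest later results concern residue classes~\cite{GSW}, and minimization and partial variants~\cite{GM}.
As recorded in~\cite{GM}, Schepper's thesis derives the bound for finite sets from the primal pathwidth hypothesis of Lampis~\cite{Lampis}.
Zheng and Meng~\cite{ZM} use gadgets and interpolation to prove \#P-hardness of domination problems on restricted graphs.
We know of no earlier short proof of Theorem~\ref{thm:count}.

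\section{Technical Overview}

We keep the two-stage plan of~\cite{PartII}, which descends from~\cite{CM,MSS}.
We first reduce satisfiability to a problem with additional relations, and then we eliminate the relations.

\subsection{Lower Bound for the Problem with Relations}

The task is to carry almost $c_{\sigma,\rho}^{\,g}$ different messages across a separator of $g$ vertices.
A message tells, for each separator vertex, whether it is selected and how many selected neighbors it has on one side.
We therefore need a \emph{provider}, a graph that has a partial solution for each message.
In~\cite[Sections 5 and 6]{PartII}, more than a dozen lemmas build special providers, which are then assembled into four kinds of ``managers''.

We prove one lemma instead: a set of messages has a provider whenever it satisfies a parity condition and a congruence modulo $\mm$.
The congruence comes from the algorithmic paper~\cite{PartI}, where a form of it is shown to be necessary.
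The new point is its sufficiency.
The three cases of Definition~\ref{def:c} then become three choices of an alphabet.

The two sides of a separator interact through a compatibility matrix.
We invert a large submatrix and use the inverse as a weighted relation, an idea of Curticapean, Lindzey, and Nederlof~\cite{CLN}.
This yields an exact wire of constant size, and it avoids the detour through ``simple cofinite'' sets in~\cite[Section 7]{PartII}.

\subsection{Realizing Relations}

As in~\cite{CM,PartII}, it suffices to express weights and the relation ``exactly one''.
For the decision version, one of the three forcing gadgets of~\cite[Section 8]{PartII} can be made to cover all cases.

For counting, we use interpolation~\cite{Valiant} and the same three cases as~\cite[Section 9]{PartII}.
Several devices also come from there: two pendant gadgets, a global vertex that forbids selections, attached cliques, and shifting a set by means of selected neighbors.
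What changes is the analysis.
If $\rho\neq\NN$, one explicit linear combination of gadgets cancels all unwanted behavior, which replaces the theory of ``candidates'' and ``winners''.
If $\rho=\NN$, we let our gadgets disturb the degrees of their neighbors, and observe that the disturbance vanishes when a counting polynomial is evaluated at zero.
For cofinite $\sigma$, this replaces a chain of eight lemmas and a second notion of relation.

\subsection{Organization of this Article}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:high} derives both theorems from three lemmas.
The first of them is proved in Sections~\ref{sec:prov} and~\ref{sec:lb}, the second in Section~\ref{sec:dec}, and the third in Section~\ref{sec:count}.
No result of~\cite{PartI,PartII} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

Graphs are finite and simple.
For a statement $E$, we let $[E]$ be $1$ if $E$ holds and $0$ otherwise.
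A \emph{path decomposition} is a sequence of vertex sets, called bags, such that every edge lies in a bag and every vertex occurs in a non-empty interval of bags.
Its width is the largest bag size minus one.
A polynomial-time Turing reduction is \emph{pathwidth-preserving} if it supplies each query with a path decomposition whose width exceeds that of the input by $O(1)$.
Constants may depend on $\sigma$, $\rho$, $\eps$, and any fixed finite set of functions.

\subsection{Generalized Dominating Sets}

Fix a non-trivial pair $(\sigma,\rho)$; the pairs in Theorem~\ref{thm:dec} are non-trivial.
Write $c=c_{\sigma,\rho}$.
If $\mm\ne1$, then both sets are finite and $\rTop\geq1$, so $c\ge2$ in all cases.
Put
\[
s=\sTop+[\sigma\text{ is cofinite}],\qquad r=\rTop+[\rho\text{ is cofinite}].
\]
Then $s\in\sigma$, $r\in\rho$, and $r\ge1$. Moreover, $s\ge1$ unless $\sigma=\{0\}$.

Given a set of \emph{selected} vertices, a vertex is \emph{satisfied} if its number of selected neighbors is in $\sigma$ (when it is selected) or in $\rho$ (when it is not).
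We call $(\sigma,\rho)$-sets \emph{solutions}.
If some vertices are designated as \emph{portals}, a \emph{partial solution} is a set that satisfies all other vertices.

The following graph appears in~\cite[Section 5]{PartII} for two and three colors.
For a finite set $X$ of \emph{colors}, let $H_X$ have vertex set $X\times\{1,\dots,r\}\times\{0,\dots,s\}$.
Join $(x,i,j)$ to $(x,i,j')$ for $j'\ne j$, and to $(y,i',j)$ for $y\neq x$ and all $i'$.
Every vertex has $s$ neighbors of its own color and $r$ neighbors of each other color.
Thus every color class is a solution.

Let $H$ be this graph for two colors, with one vertex chosen as its \emph{root}.
Let $n_0\geq1$ and $n_1\geq1$ be the numbers of solutions of $H$ that avoid and contain the root, respectively.

\section{High-level Constructions and Proofs of Main Theorems}\label{sec:high}

\subsection{Graphs with Relations}

\begin{definition}
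A \emph{graph with relations} consists of a graph $G$, a set of \emph{switches} disjoint from $V(G)$, and a list of \emph{constraints}.
A constraint $(Z,f)$ has a tuple $Z$ of distinct vertices and switches, its \emph{scope}, and a function $f\colon\{0,1\}^{|Z|}\to\QQ$.
We identify subsets of $Z$ with their indicator vectors.
The \emph{value} of the graph with relations is
\[
\sum_{S}\ \prod_{(Z,f)}f(S\cap Z),
\]
where $S$ ranges over all sets of vertices and switches such that $S\cap V(G)$ is a solution of $G$.
It is \emph{over $\CF$} if all its functions belong to $\CF$.
In a path decomposition, switches count as vertices and every scope must lie in a bag.
\end{definition}

We write $\un{\gamma_0}{\gamma_1}$ for the unary function $i\mapsto\gamma_i$.
The function $\HW_I$, of any given arity, is $1$ if the number of selected arguments lies in $I$, and $0$ otherwise.
We abbreviate $\HW_{\{1\}}$ and $\HW_{\Pos}$ to $\HW_{=1}$ and $\HW_{\ge1}$.

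The next observation accounts for the width in all reductions of Sections~\ref{sec:dec} and~\ref{sec:count}.

\begin{observation}
Each of the following operations increases the width by $O(1)$.
\begin{enumerate}
\item Adding any number of gadgets, each a star or of bounded size, and each tied by edges and constraints to only one old scope or one old vertex.
\item Adding $O(1)$ vertices with arbitrary neighborhoods.
\end{enumerate}
\end{observation}
\begin{proof}
For each gadget, insert a new copy of a bag containing its scope or vertex, and add the gadget to the copy.
For a star, use one copy per leaf, holding that leaf and the center.
The vertices of the second operation go into all bags.
\end{proof}

\subsection{Decision and Counting Problems}

\begin{lemma}\label{lem:lb}
For every $\eps\in(0,1)$, there are $\eta>0$ with $(c-\eps)^\eta<2$ and a finite set $\CF$ of functions with the following property.
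From a CNF formula with $n$ variables, one can compute in polynomial time a graph with relations over $\CF$ whose value is the number of satisfying assignments, together with a path decomposition of width at most $\eta n+O(1)$.
If $\sigma$ and $\rho$ are finite, the functions in $\CF$ take only the values $0$ and $1$.
\end{lemma}

\begin{lemma}\label{lem:remdec}
Let $\sigma,\rho$ be finite with $0\notin\rho$, and let $\CF$ be a finite set of $0/1$-valued functions.
There is a pathwidth-preserving reduction from deciding whether a graph with relations over $\CF$ has positive value to deciding whether a graph has a solution.
\end{lemma}

\begin{lemma}\label{lem:remcount}
For every finite set $\CF$ of functions, there is a pathwidth-preserving reduction from computing the value of a graph with relations over $\CF$ to counting the solutions of a graph.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:dec}]
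We may assume $\eps<1$, so that $c-\eps>1$.
Apply Lemma~\ref{lem:lb} to $\varphi$, followed by Lemma~\ref{lem:remcount} or Lemma~\ref{lem:remdec}.
This produces polynomially many queries of polynomial size and width at most $\eta n+O(1)$.
The assumed algorithm answers them in time $(c-\eps)^{\eta n}\cdot|\varphi|^{O(1)}$.
Take $\delta=2-(c-\eps)^\eta$.
\end{proof}

\section{Constructing Providers}\label{sec:prov}

The \emph{state} of a portal is $\sigma_i$ or $\rho_i$ if it has $i$ selected neighbors and is selected or unselected, respectively. Let
\[
\States=\{\sigma_0,\dots,\sigma_{\sTop},\rho_0,\dots,\rho_{\rTop}\}.
\]
Let $X$ be a finite set of strings of states, with positions indexed by a set $U$.
A \emph{provider} for $X$ is a graph in which $U$ is an independent set of portals and which has, for each $x\in X$, a partial solution $S_x$ giving every $u\in U$ the state $x_u$.
Let $w_u(x)$ be the subscript of the state $x_u$, and let $b_u(x)=[x_u\text{ is a $\sigma$-state}]$. Define
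\[
B(x,y)=\sum_{u\in U}w_u(x)\,b_u(y).
\]
We call $X$ \emph{balanced} if, for all $x,y\in X$, the number $B(x,x)$ is even and $B(x,y)-B(y,x)$ is a multiple of $\mm$.

\begin{lemma}\label{lem:prov}
Every balanced set $X\subseteq\States^U$ has a provider.
\end{lemma}
\begin{proof}
\emph{Step 1: making $B$ symmetric.}
View $X$ as a table with a row for each string and a column for each portal.
We may append columns whose entries are states $\sigma_i$ with $i\in\sigma$ or $\rho_i$ with $i\in\rho$.
Indeed, in a provider for the larger table the new portals are satisfied by every $S_x$, so we can regard them as ordinary vertices.

A \emph{standard block} has a column $u_z$ for each $z\in X$, with $\sigma_s$ in row $z$ and $\rho_r$ in all other rows.
Fix rows $x\ne y$ and numbers $k,k'$ that lie both in $\rho$ or both in $\sigma$.
Append a standard block, modified as follows.
\begin{itemize}
\item For $k,k'\in\rho$, write $\rho_k$ in row $x$ of $u_y$, and $\rho_{k'}$ in row $y$ of $u_x$.
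\item For $k,k'\in\sigma$, replace $u_x$ and $u_y$ by a single column with $\sigma_k$ in row $x$, $\sigma_{k'}$ in row $y$, and $\rho_r$ elsewhere.
\end{itemize}
In either case, this adds $k$ to $B(x,y)$, $k'$ to $B(y,x)$, $r$ to every other off-diagonal entry of $B$, and some $d_z\in\sigma$ to each $B(z,z)$.
Append one more standard block, with $\sigma_{d_z}$ in place of $\sigma_s$ in column $u_z$.

Together, the two blocks change $B(x,y)-B(y,x)$ by $k-k'$.
They preserve this difference for all other pairs of rows, and they keep the diagonal even.
Every multiple of $\mm$ is a sum of differences $k-k'$.
By repetition, we may thus assume that $B$ is symmetric with an even diagonal.

\medskip\noindent
\emph{Step 2: switching edges.}
Start with the independent set $U$ of all columns.
For each $u\in U$ and $x\in X$, do the following $w_u(x)$ times.
\begin{quote}
Add a new copy of $H_X$, pick a vertex $v$ of color $x$ in it, and join $v$ to $u$.
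For every $y\in X$ with $b_u(y)=1$, delete one edge from $v$ to a vertex of color $y$.
Call that vertex \emph{$(y,x)$-deficient}: it has color $y$ and lacks one neighbor of color $x$.
\end{quote}
The edge to be deleted exists.
For $y\neq x$, this is because $r\ge1$.
For $y=x$, the entry $x_u$ is a $\sigma$-state with positive subscript, so $\sigma\ne\{0\}$ and $s\ge1$.

There are exactly $B(x,y)$ vertices that are $(y,x)$-deficient.
For $x\neq y$, symmetry allows us to join them by a perfect matching to the $(x,y)$-deficient vertices.
Since $B(x,x)$ is even, we can also match the $(x,x)$-deficient vertices among themselves.
Within one copy of $H_X$, all deficient vertices lack the same color and have distinct colors.
Hence each matching edge joins two different copies, and the graph remains simple.

Let $S_y$ consist of all vertices of color $y$ and all portals $u$ with $b_u(y)=1$.
Every portal $u$ has exactly $w_u(y)$ neighbors in $S_y$.
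Every other vertex has as many neighbors in $S_y$ as it had neighbors of color $y$ in $H_X$, since each lost neighbor was replaced by a portal or a matching partner.
It is therefore satisfied.
\end{proof}

\section{Lower Bound for the Problem with Relations}\label{sec:lb}

In this section, we prove Lemma~\ref{lem:lb}. Fix $\eps\in(0,1)$.

\subsection{Choosing the Messages}

For strings $x,y$ over $\States$ of equal length, let $M(x,y)=1$ if at every position they carry states $\tau_i$ and $\tau_j$ with the same symbol $\tau\in\{\sigma,\rho\}$ and with $i+j\in\tau$.
Otherwise, let $M(x,y)=0$.
We write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$.

\begin{lemma}\label{lem:code}
There are integers $g,h\ge1$ with $2^h>(c-\eps)^g$ and balanced sets $X,Y\subseteq\States^g$ of size $2^h$ such that $M[X,Y]$ is invertible.
If $\sigma$ and $\rho$ are finite, then $M[X,Y]$ is a permutation matrix.
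\end{lemma}
\begin{proof}
Choose an alphabet $A\subseteq\States$ of size $c$ according to the three cases of Definition~\ref{def:c}:
\begin{enumerate}
\item all states;
\item all states with even subscript;
\item all $\sigma$-states or all $\rho$-states, whichever are more numerous.
\end{enumerate}
The \emph{type} of a string is the multiset of its letters.
Strings in $A^\ell$ have at most $(\ell+1)^c$ types.
We first find sets $X_0,Y_0\subseteq A^\ell$, each of a single type, such that $M[X_0,Y_0]$ has rank at least $c^\ell/(\ell+1)^{2c}$.

Suppose that $\sigma$ and $\rho$ are finite.
Let $\bar x$ arise from $x$ by the substitutions $\sigma_i\mapsto\sigma_{\sTop-i}$ and $\rho_i\mapsto\rho_{\rTop-i}$, which preserve $A$.
Let $X_0$ be a largest type class, and let $Y_0=\{\bar x: x\in X_0\}$.
Clearly $M(x,\bar x)=1$.
If $M(x,\bar y)=1$ for $x,y\in X_0$, then $b_u(x)=b_u(y)$ and $w_u(x)\le w_u(y)$ at every position $u$.
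The subscripts of $x$ and $y$ have the same sum, so $x=y$.
Thus $M[X_0,Y_0]$ is a permutation matrix of order at least $c^\ell/(\ell+1)^c$.

Otherwise, $\mm=1$ and $A=\States$.
The matrix $M[A,A]$ is block diagonal.
Its blocks are $([i+j\in\tau])_{0\le i,j\le k}$ for $(\tau,k)=(\sigma,\sTop)$ and $(\tau,k)=(\rho,\rTop)$.
If $\tau$ is finite, the last non-zero entry of row $i$ is in column $k-i$.
If $\tau$ is cofinite, row $k$ consists of ones; after we subtract it from a row $i<k$, the last non-zero entry of that row is in column $k-1-i$.
So both blocks are invertible, and the Kronecker power $M[A^\ell,A^\ell]$ has rank $c^\ell$.
Cut this matrix into at most $(\ell+1)^{2c}$ submatrices according to the types of rows and columns.
By subadditivity of rank, one of them has the required rank.

In both cases, for large $\ell$ there is an integer $h_0\geq1$ with $(c-\eps)^\ell<2^{h_0}\le\operatorname{rank}M[X_0,Y_0]$.
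Shrink $X_0$ and $Y_0$ to size $2^{h_0}$ so that the submatrix is invertible; in the finite case, it is again a permutation matrix.
Put $X=X_0\times X_0$, $Y=Y_0\times Y_0$, $g=2\ell$, and $h=2h_0$.
Then $M[X,Y]$ is the Kronecker square of $M[X_0,Y_0]$.

It remains to check that $X$ is balanced; the argument for $Y$ is the same.
Each letter occurs an even number of times in $x\in X$, so $B(x,x)$ is even.
For the first alphabet, $\mm=1$ and nothing more is required.
For the second, $\mm=2$ and all entries of $B$ are even.
For the third, $B(x,y)=B(x,x)$, and this number depends only on the common type of the strings.
\end{proof}

\subsection{Wires}

Take $g,h,X,Y$ from Lemma~\ref{lem:code}, and let $W=M[X,Y]^{-1}$.
By Lemma~\ref{lem:prov}, there are providers $P$ for $X$ and $P'$ for $Y$, with partial solutions $S_x$ and $S'_y$.
These are fixed objects of constant size.
Identify the assignments of $h$ switches with the elements of $X$.

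A \emph{wire} from a tuple $a$ of $h$ switches to another such tuple $a'$ consists of new copies of $P$ and $P'$, glued along their $g$ portals, and two constraints.
\begin{itemize}
\item The first has scope $a\cup V(P)$. If $a$ is assigned $x$, it has value $1$ when the selection in $P$ is $S_x$, and value $0$ otherwise.
\item The second has scope $V(P')\cup a'$. If $a'$ is assigned $x'$, it has value $W(y,x')$ when the selection in $P'$ is $S'_y$ for some $y\in Y$, and value $0$ otherwise.
\end{itemize}
The second function is well defined because $S'_y$ determines $y$.
The sets $S_x$ and $S'_y$ agree on the portals and combine into a solution exactly when $M(x,y)=1$.
For assignments $x$ and $x'$ of $a$ and $a'$, summing over the solutions of the wire therefore gives the factor
\begin{equation}\label{eq:wire}
\sum_{y\in Y}M(x,y)\,W(y,x')=[x=x'].
\end{equation}
If $\sigma$ and $\rho$ are finite, both functions are $0/1$-valued.

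\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
Let the clauses be $C_1,\dots,C_K$.
After adding fewer than $h$ variables, each fixed by a unit clause, we can split the variables into $n/h$ groups of size $h$.
For each group $i$ and clause $j$, create a tuple $a_{i,j}$ of $h$ switches, which represents an assignment of group $i$.
For $j<K$, add a wire from $a_{i,j}$ to $a_{i,j+1}$, and call its portal set $U_{i,j}$.
For each $j$, add switches $e_{0,j},\dots,e_{n/h,j}$ and $0/1$-valued constraints expressing
\[
e_{0,j}=0,\qquad e_{i,j}=e_{i-1,j}\lor[a_{i,j}\text{ satisfies }C_j],\qquad e_{n/h,j}=1.
\]
These have arity at most $h+2$, so all functions come from a fixed finite set.

The underlying graph is the disjoint union of the wires.
By~\eqref{eq:wire}, the value equals the number of assignments of the switches that obey the constraints just listed and have $a_{i,1}=\dots=a_{i,K}$ for all $i$.
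These correspond bijectively to the satisfying assignments of the formula.

For the path decomposition, take one bag for each pair $(j,i)$, in lexicographic order.
Ignoring objects that do not exist, this bag contains
\begin{itemize}
\item the sets $U_{i',j}$ for $i'\le i$ and $U_{i',j-1}$ for $i'\ge i$;
\item the switches $a_{i,j}$, $e_{i-1,j}$, and $e_{i,j}$;
\item the copy of $P'$ in the wire into $a_{i,j}$, and the copy of $P$ in the wire out of $a_{i,j}$.
\end{itemize}
Every edge and every scope lies in a bag.
The set $U_{i,j}$ occurs in the bags from $(j,i)$ to $(j+1,i)$, and everything else occurs in one bag or two consecutive bags.
The width is at most $(g/h)\,n+O(1)$, and $\eta=g/h$ satisfies $(c-\eps)^\eta<2$.
\end{proof}

\section{Realizing Relations: Basics and Decision Version}\label{sec:dec}

\subsection{Reducing to Hamming Weight One}

The following encoding streamlines the one in~\cite{CM,PartII}.

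\begin{lemma}\label{lem:hw}
Let $\CF$ be finite.
A graph with relations over $\CF$ can be transformed in polynomial time into one that has the same value, has no switches, and uses only a fixed finite set of unary functions and functions $\HW_{=1}$.
The width grows by $O(1)$.
If the functions in $\CF$ are $0/1$-valued, all unary functions other than $\HW_{=1}$ take positive values.
\end{lemma}
\begin{proof}
Replace each constraint $(Z,f)$ as follows.
For every $T\subseteq Z$ with $f(T)\neq0$, add a switch $e_T$ with the constraint $\un1{f(T)}$.
Impose $\HW_{=1}$ on the set of these switches.
For every $v\in Z$, also impose $\HW_{=1}$ on $\{v\}\cup\{e_T:v\notin T\}$.
These constraints hold exactly when a single $e_T$ is selected and the selection in $Z$ is $T$.
So the gadget contributes $f(S\cap Z)$.

Afterward, replace every switch by the root of a new copy of $H$ and give that root the constraint $\un{1/n_0}{1/n_1}$.
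The copy contributes the factor $1$ whether or not its root is selected.
\end{proof}

\subsection{Decision Version}

\begin{proof}[Proof of Lemma~\ref{lem:remdec}]
Apply Lemma~\ref{lem:hw} and drop the positive unary constraints, which does not affect whether the value is positive.
Only $\HW_{=1}$ remains.
Here $s=\max\sigma$ and $r=\max\rho$. Let $r_0=\min\rho\ge1$.

Take $r_0$ disjoint cliques with $s+1$ vertices each, and call their vertices \emph{anchors}.
Partition the anchors into $s+1$ sets of size $r_0$.
For each of these sets, add $r+s+1$ \emph{guards} whose neighborhood is exactly this set.
Guards receive no further edges.
If an anchor is unselected in a solution, then its guards have fewer than $r_0$ selected neighbors and must all be selected.
But then the anchor has too many selected neighbors.
Hence every solution selects all anchors.
Each of them has $s$ selected neighbors in its clique, so all its other neighbors are unselected.
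Conversely, such a selection satisfies all anchors and guards.

For a constraint $\HW_{=1}$ with scope $Z$, add vertices $v_1$ and $v_2$ adjacent to all of $Z$, and a vertex $v_0$ adjacent to $v_1$ and $v_2$.
Using new copies of the gadget above, join $v_0$ to $r$ anchors, $v_1$ to $r_0-1$ anchors, and $v_2$ to $r-1$ anchors.
As $v_0$ is adjacent to an anchor, it is unselected.
It already has $r$ selected neighbors, so $v_1$ and $v_2$ are unselected too.
If $k$ vertices of $Z$ are selected, the remaining conditions are $r_0-1+k\in\rho$ and $r-1+k\in\rho$.
They hold together exactly when $k=1$.
Since $Z$ gains no selected neighbors, the gadget can replace the constraint.
\end{proof}

\section{Realizing Relations: Counting Version}\label{sec:count}

In this section, graphs with relations have no switches.
Let $\Val(\CF)$ be the problem of computing the value of such a graph over $\CF$, given with a path decomposition.
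Thus $\Val(\emptyset)$ is the problem of counting solutions.
Call a function $f$ \emph{removable} if, for every finite $\CF$, there is a pathwidth-preserving reduction from $\Val(\CF\cup\{f\})$ to $\Val(\CF)$.
A constant number of such reductions can be composed.
So, in proving that $f$ is removable, we may use finitely many functions already known to be removable.

\subsection{Proof of Lemma~\ref{lem:remcount}}

\begin{lemma}\label{lem:weights}
Suppose that $\un{\gamma_0}{\gamma_1}$ is removable for some distinct $\gamma_0,\gamma_1>0$.
Then every unary function is removable.
If, in addition, $\HW_I$ is removable for some $I\in\{\{1\},\{0,1\},\Pos\}$, then so is $\HW_{=1}$ of the same arity.
\end{lemma}
\begin{proof}
Consider an instance and a list of $\ell$ of its vertices, possibly with repetitions.
Let $A_i$ be the contribution to the value of the solutions that select exactly $i$ entries of the list.
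Placing $x$ copies of $\un{\gamma_0}{\gamma_1}$ on each entry gives the value $\gamma_0^{x\ell}\sum_iA_i(\gamma_1/\gamma_0)^{xi}$.
We can therefore compute all $A_i$ by interpolation from $x=0,\dots,\ell$.

To remove $\un{\delta_0}{\delta_1}$, drop its occurrences, list their vertices, and return $\sum_iA_i\delta_0^{\ell-i}\delta_1^i$.
To remove $N$ occurrences of $\HW_{=1}$, replace them by $\HW_I$, concatenate their scopes into a list, and return $A_N$.
This is correct because $N$ numbers from $I$ have sum $N$ only if they all equal~$1$.
\end{proof}

We prove the next two lemmas in the remaining subsections.

\begin{lemma}\label{lem:A}
If $\rho\ne\NN$, then $\un{\gamma_0}{\gamma_1}$ is removable for some distinct $\gamma_0,\gamma_1>0$, and there is an $I\in\{\{1\},\{0,1\},\Pos\}$ such that $\HW_I$ is removable for every arity.
\end{lemma}

\begin{lemma}\label{lem:B}
If $\rho=\NN$, then $\HW_{\ge1}$ is removable for every arity.
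\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:remcount}]
By Lemma~\ref{lem:hw}, it suffices to remove unary functions and $\HW_{=1}$.
For $\rho\neq\NN$, combine Lemmas~\ref{lem:A} and~\ref{lem:weights}.
For $\rho=\NN$, a constraint $\HW_{\ge1}$ on a vertex $v$ and the root of a new copy of $H$ acts on $v$ as $\un{n_1}{n_0+n_1}$.
So this unary function is removable by Lemma~\ref{lem:B}, and Lemma~\ref{lem:weights} applies again.
\end{proof}

\subsection{\texorpdfstring{The Case $\rho\neq\NN$}{The Case of Restricted Rho}}

A \emph{pendant} is a graph with one portal.
Its \emph{signature} is a pair $(\alpha,\beta)$ of polynomials in $t$.
The coefficients of $t^i$ in $\alpha$ and $\beta$ count the partial solutions in which the portal has state $\rho_i$ and $\sigma_i$, respectively.
Gluing pendants at their portals multiplies the signatures coordinatewise, and a lone portal has signature $(1,1)$.

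For $\tau\in\{\sigma,\rho\}$, let $L_\tau$ be the linear map on $\QQ[t]$ with $L_\tau(t^i)=[i\in\tau]$.
Suppose that a pendant is glued to a vertex $v$ that has $k$ selected neighbors elsewhere.
The number of selections inside the pendant that satisfy it and $v$ is
\begin{equation}\label{eq:pendant}
L_\rho(t^k\alpha)\ \text{ if $v$ is unselected},\qquad L_\sigma(t^k\beta)\ \text{ if $v$ is selected}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Let $\Delta_i=L_\rho(t^i(1-t))=[i\in\rho]-[i+1\in\rho]$.
Since $\rho$ is finite or cofinite, and is neither empty nor $\NN$, there is a largest $q\geq0$ with $\Delta_q\neq0$.

\medskip\noindent
\emph{Step 1: two pendants.}
Let $J$ consist of a portal joined to the root of $H$.
Its signature $(\alpha,\beta)$ has $\alpha=n_0+n_1t$.
To obtain $J'$, glue $x$ copies of $J$ together and join their common vertex to a new portal.
The signature of $J'$ has the form $(\alpha',\beta')=(\lambda_0+\lambda_1t,\ \nu_0+\nu_1t)$, where $\lambda_0=L_\rho(\alpha^x)$ and $\nu_0=L_\rho(t\alpha^x)$.
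Both numbers are positive for $x\ge r$, and
\[
\lambda_0-\nu_0=n_0^x\sum_{i=0}^{q}\binom xi\Bigl(\frac{n_1}{n_0}\Bigr)^i\Delta_i .
\]
The sum is a non-zero polynomial in $x$ of degree $q$.
Fix a constant $x\ge r$ with $\lambda_0\neq\nu_0$.

\medskip\noindent
\emph{Step 2: removing $\un10$.}
Choose a rational polynomial $p$ that vanishes at $n_0$ to order exactly $q$, vanishes at $n_0+n_1$, and, if $\sigma$ is cofinite, vanishes at $\beta(1)$.

These requirements could conflict only if $q=0$, $\sigma$ is cofinite, and $\beta(1)=n_0$.
But $q=0$ forces $\rho=\Pos$, because $\rho\ne\{0\}$.
In that case, selecting the portal of $J$ turns each of the $n_0$ solutions of $H$ that avoid the root into a partial solution of $J$.
For cofinite $\sigma$, the same holds for the color class of the root, since $s+1\in\sigma$.
Hence $\beta(1)>n_0$, and $p$ exists.

Put
\[
\alpha^*=p(\alpha)\,(\alpha'-\nu_0)^{s+1},\qquad
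\beta^*=p(\beta)\,(\beta'-\nu_0)^{s+1}.
\]
Then $\alpha^*=t^q(1-t)\,\pi(t)$ for a polynomial $\pi$ with $\pi(0)\ne0$.
Moreover, $\beta^*$ is divisible by $t^{s+1}$, and by $t^{s+1}(1-t)$ if $\sigma$ is cofinite.
With $\kappa=\pi(0)\Delta_q\neq0$, it follows that
\begin{equation}\label{eq:hub}
L_\rho(t^k\alpha^*)=\kappa\cdot[k=0],\qquad L_\sigma(t^k\beta^*)=0\qquad\text{for all }k\ge0.
\end{equation}
On expanding, $(\alpha^*,\beta^*)$ is a fixed linear combination of pairs $(\alpha^i(\alpha')^j,\beta^i(\beta')^j)$.
Each such pair is the signature of a pendant made from $i$ copies of $J$ and $j$ copies of $J'$.

Given an instance, drop all constraints $\un10$, and add one vertex $v$ adjacent to all vertices that carried such a constraint.
Glue each of the pendants just described to $v$ in turn, query the resulting values, and form the same linear combination.
The expressions in~\eqref{eq:pendant} are linear in the signature.
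By~\eqref{eq:hub}, only selections that avoid $v$ and all its old neighbors survive, each with the factor $\kappa$.
The result is $\kappa$ times the original value, so $\un10$ is removable.

\medskip\noindent
\emph{Step 3: weights and relations.}
Glue $J'$ to a vertex $v$, and place $\un10$ on the neighbor of $v$ in $J'$.
This gives $v$ no selected neighbor and acts on it as $\un{\lambda_0}{\nu_0}$.
So this function is removable, and by Lemma~\ref{lem:weights} so is $\un01$.

We have $\rTop\ge1$. Let $I=\{k\geq0:k+\rTop-1\in\rho\}$.
This set is $\{1\}$ or $\{0,1\}$ if $\rho$ is finite, and it is $\Pos$ otherwise.
To express $\HW_I$ on a scope $Z$, add $\rTop-1$ cliques of size $s+1$ whose vertices all carry $\un01$.
Add a vertex that carries $\un10$, and join it to all of $Z$ and to one vertex of each clique.
The cliques are satisfied, $Z$ gains no selected neighbor, and the new vertex is satisfied exactly when the number of selected vertices in $Z$ lies in $I$.
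\end{proof}

\subsection{\texorpdfstring{The Case $\rho=\NN$}{The Case of Unrestricted Rho}}

Now unselected vertices are always satisfied, and $\sigma\neq\NN$ by non-triviality.

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Let $G$ be the graph of an instance, and let $Z_1,\dots,Z_N$ be the scopes of the constraints $\HW_{\ge1}$ to be removed.
Drop these constraints.
For $S\subseteq V(G)$, let $\omega(S)$ be the product of the other constraints, and let $k_i=|S\cap Z_i|$.
We must compute the sum of $\omega(S)$ over the solutions $S$ of $G$ in which all $k_i\ge1$.

\medskip\noindent
\emph{Case 1: $\sigma$ is finite.}
For each $i$, add $x$ cliques of size $\min\sigma+1$.
In each clique, join one vertex, its \emph{tip}, to all of $Z_i$.
If the tip is unselected, then the only way to satisfy the clique is to select nothing in it.
Let $d_k$ be the number of ways to satisfy a clique with its tip selected, when the tip has $k$ selected neighbors outside.
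For $k=0$ the whole clique is needed, so $d_0=1$.

Fix $S\subseteq V(G)$.
If $k_i=0$, there are $2^x$ selections in the cliques of $Z_i$, and none of them gives a neighbor to a vertex of $S$.
If $k_i\ge1$, there are $\binom x{j_i}d_{k_i}^{\,j_i}$ selections that use $j_i$ tips.
These tips are all adjacent to a vertex of $S$, so we need $j_i\le s$.
Whether the vertices of $S$ are satisfied depends only on $S$ and the numbers $j_i$.
The new instance therefore has value $R(x,2^x)$, where
\[
R(x,y)=\sum_{S\subseteq V(G)}\omega(S)\,y^{|\{i\,:\,k_i=0\}|}\sum_{(j_i)}\ \prod_{i\,:\,k_i\ge1}\binom x{j_i}d_{k_i}^{\,j_i}.
\]
The inner sum runs over the tuples $(j_i)_{i:k_i\geq1}$ in $\{0,\dots,s\}$ for which all vertices of $S$ are satisfied.
Setting $y=0$ keeps only the terms with all $k_i\ge1$, and setting $x=0$ keeps only those with all $j_i=0$.
Hence $R(0,0)$ is the number we want.

The polynomial $R$ has degree at most $D=(s+1)N$ in each variable.
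The sequences $x\mapsto x^i2^{jx}$ with $0\le i,j\le D$ form a basis of the solutions of the linear recurrence with characteristic polynomial $\prod_{j=0}^D(z-2^j)^{D+1}$.
Such a solution is determined by its first $(D+1)^2$ terms.
So the queries for $x=1,\dots,(D+1)^2$ give a non-singular linear system for the coefficients of $R$, which we solve in polynomial time.

\medskip\noindent
\emph{Case 2: $\sigma$ is cofinite.}
Here $\sTop\geq1$ and $\sTop-1\notin\sigma$.
For each $i$, add a star with $x$ leaves, and join its center to all of $Z_i$.
Add one clique $Q$ of size $\sTop+1$, and join every star vertex to $\sTop-1$ vertices of $Q$.

Since $\rho=\NN$, forbidding the selection of a vertex is the same as deleting it.
By inclusion--exclusion, $2^{|Q|}=O(1)$ queries give the total contribution of the solutions that contain $Q$.
In these solutions the vertices of $Q$ are automatically satisfied.
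A selected star vertex is satisfied exactly when it has a selected neighbor outside $Q$.
Thus, if the $i$th center is unselected, so are its leaves.
If it is selected, there are $2^x-[k_i=0]$ choices for its leaves.
The total contribution is therefore $R(2^x)$, where
\[
R(y)=\sum_{S\subseteq V(G)}\omega(S)\sum_{T}\ \prod_{i\in T}\bigl(y-[k_i=0]\bigr).
\]
Here $T\subseteq\{1,\dots,N\}$ ranges over the choices of centers for which all vertices of $S$ are satisfied.
We interpolate $R$ from $x=0,\dots,N$.

At $y=0$, a term survives only if $k_i=0$ for all $i\in T$.
The centers in such a set $T$ have no neighbors in $S$, so the condition on $T$ just says that $S$ is a solution of $G$.
Consequently,
\[
R(0)=\sum_{S\text{ solution of }G}\omega(S)\prod_{i=1}^N\bigl(1-[k_i=0]\bigr),
\]
which is the number we want.
\end{proof}

\end{document}
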